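\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}

\title[Simplicial arrangements in hyperbolic space]{Simplicial arrangements in hyperbolic space and on other convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tits arrangements are the possibly infinite hyperplane arrangements which cut a convex cone into simplicial cones. Their classification is an open problem, even for Euclidean and hyperbolic space. In this paper we classify the irreducible Tits arrangements which are locally finite up to codimension eight. Although no symmetry is assumed, each of them consists of the mirrors of a simply laced reflection group and some mirrors of diagram automorphisms. The number eight is optimal. As a consequence, hyperbolic $n$-space can be cut by hyperplanes into simplices of finite volume if and only if $n\le 9$. Furthermore we determine all such arrangements for $n=9$, and all simplicial arrangements of Euclidean space of dimension at least eight.
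\end{abstract}

\maketitle

\section{Introduction}

A Tits arrangement is a set of linear hyperplanes, locally finite in an open convex cone, which decomposes this cone into simplicial cones. The notion is due to M.~Cuntz, B.~M\"uhlherr and C.~Weigel \cite{CMW}. It includes the finite simplicial arrangements of E.~Melchior \cite{Mel} and the arrangements of mirrors of Coxeter groups. If the cone is a half-space or a Lorentzian cone, one obtains decompositions of Euclidean or hyperbolic space into simplices.

For reflection groups these decompositions have long been known. Hyperbolic Coxeter simplices of finite volume were classified by F.~Lann\'er, J.-L.~Koszul and M.~Chein \cite{Lan,Kos,Che}; they exist exactly in dimensions up to $9$. Much less is known without a group. Cuntz and I.~Heckenberger \cite{CH} classified the finite arrangements which satisfy an integrality condition, the crystallographic arrangements. For general finite arrangements of rank four there are partial results \cite{Geis,JP}. Special classes of arrangements in the Euclidean plane are treated in \cite{C14,CG,C26}.

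We show that in high rank a reflection group is always present. A Tits arrangement is called \emph{$k$-spherical} if all faces of codimension at most $k$ of its chambers meet the open cone. Let $W$ be a simply laced linear reflection group with set of mirrors $\Ac(W)$. A \emph{fork} of its Coxeter graph is a pair of leaves with a common neighbor. Exchanging the two leaves is a reflection, and we write $\Fc(W)$ for the set of all $W$-translates of the mirrors of these reflections. Precise definitions are given in Section \ref{sec:prel}. Our main result is the following classification.

\begin{theor}\label{thm:main}
Let $(\Ac,T)$ be an irreducible $8$-spherical Tits arrangement of rank $\ell\ge 8$. Then there is a simply laced linear reflection group $W$ such that $(\Ac(W),T)$ is an irreducible $8$-spherical Tits arrangement and
$$\Ac(W)\subseteq\Ac\subseteq\Ac(W)\cup\Fc(W).$$
Conversely, for such a group $W$ every set $\Ac$ between these bounds is an irreducible $8$-spherical Tits arrangement.
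\end{theor}

The number $8$ cannot be lowered, see Remark \ref{rem:sharp}. It follows that the dimension bound of Koszul and Chein holds without any assumption on angles or symmetry.

\begin{theor}\label{thm:hyp}
Let $n\ge2$. There is a locally finite set $\Ac$ of hyperplanes which cuts $\HH^n$ into simplices of finite volume if and only if $n\le 9$. If $n=9$, then up to isometry either $\Ac=\Ac(E_{10})$, or $\Ac(DE_{10})\subseteq\Ac\subseteq\Ac(BE_{10})$.
\end{theor}

In Euclidean space we obtain a complete list, without assuming periodicity.

\begin{theor}\label{thm:aff}
Let $n\ge 8$. A locally finite set of hyperplanes cuts $\RR^n$ into bounded simplices if and only if it is affinely equivalent to one of the following:
\begin{enumerate}
\item the reflection arrangement of type $\tilde A_n$, or of type $\tilde E_8$ if $n=8$,
\item the hyperplanes $x_i\pm x_j=a$ ($i<j$, $a\in\ZZ$) together with an arbitrary set of hyperplanes of the form $x_i=a$ with $a\in\frac12\ZZ$.
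\end{enumerate}
\end{theor}

Our main tools are Euler's formula, applied as in \cite{Mel} but to a suitable restriction in which some lines are marked, and the Coxeter graphs of Cuntz and P.~M\"ucksch \cite{CM}.

In Section \ref{sec:prel} we collect definitions and known results. Sections \ref{sec:3} and \ref{sec:4} contain the geometric arguments in ranks three and four. We use them in Section \ref{sec:8} to determine the possible localizations of rank eight. The three theorems are proved in the last two sections.

\section{Notation and preliminaries}\label{sec:prel}

\subsection{Tits arrangements}

Let $V=\RR^\ell$ and let $\Ac$ be a set of linear hyperplanes in $V$. A \emph{flat} is an intersection $X$ of members of $\Ac$, and its \emph{rank} is its codimension. The \emph{localization} at $X$ is $\Ac_X=\{H\in\Ac\mid X\subseteq H\}$, regarded as an arrangement in $V/X$. The \emph{restriction} to $X$ is $\Ac^X=\{H\cap X\mid H\in\Ac\setminus\Ac_X\}$. For flats $Z\subseteq X$ we write $\Ac_Z^X=(\Ac_Z)^X=(\Ac^X)_Z$.

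\begin{defin}[cf.\ \cite{CMW}]
Let $T\subseteq V$ be a nonempty open convex cone. Suppose that each $H\in\Ac$ meets $T$ and that $\Ac$ is locally finite in $T$. The components of $T\setminus\bigcup_{H\in\Ac}H$ are the \emph{chambers}. The pair $(\Ac,T)$ is a \emph{Tits arrangement of rank $\ell$} if every chamber is an open simplicial cone whose $\ell$ walls belong to $\Ac$. It is \emph{$k$-spherical} if $T$ contains the relative interior of each face of codimension at most $k$ of each chamber.
\end{defin}

By convexity, $T$ contains the relative interior of every face which it meets. If $T=V$, then $\Ac$ is finite and we call it a \emph{simplicial $\ell$-arrangement}. It is \emph{irreducible} if it is not a product of two arrangements of positive rank. If $X$ is spanned by a face of codimension $r$ which meets $T$, then $\Ac_X$ is a simplicial $r$-arrangement, as one sees in a neighborhood of a relative interior point of the face. For infinite arrangements we only consider localizations of this kind. A flat $X$ is called \emph{irreducible} if $\Ac_X$ is.

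\subsection{Coxeter graphs}

Let $(\Ac,T)$ be $3$-spherical. A \emph{basis} for a chamber $K$ is a basis $\alpha_1,\ldots,\alpha_\ell$ of $V^*$ with $K=\{\alpha_1>0,\ldots,\alpha_\ell>0\}$. For $I\subseteq\{1,\ldots,\ell\}$ let $X_I=\bigcap_{i\in I}\ker\alpha_i$, and put $m_{ij}=|\Ac_{X_{\{i,j\}}}|$. The \emph{Coxeter graph} $\Gamma(K)$ has the nodes $1,\ldots,\ell$, and an edge $\{i,j\}$ with label $m_{ij}$ whenever $m_{ij}\ge3$. The chamber $K_i$ on the other side of the $i$-th wall has the basis
\begin{equation}\label{eq:cross}
-\alpha_i,\qquad \alpha_j+c_{ij}\alpha_i\quad(j\ne i)
\end{equation}
for unique numbers $c_{ij}\ge0$, and $c_{ij}=0$ if and only if $m_{ij}=2$. We number the walls of $K_i$ accordingly. The products $c_{ij}c_{ji}$ do not depend on the scaling of the basis.

\begin{lemma}[{\cite[Sections 2.2 and 3]{CM}}]\label{lem:CM}
Let $\Ac$ be a simplicial arrangement and $K$ a chamber.
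\begin{enumerate}
\item All localizations and restrictions of $\Ac$ are simplicial.
\item The flat $X_I$ is irreducible if and only if $I$ is connected in $\Gamma(K)$.
\item If $\Ac$ is irreducible, then so are its restrictions.
\item If $m_{ij}=2$, then $j$ has the same neighbors in $\Gamma(K)$ and in $\Gamma(K_i)$.
\end{enumerate}
\end{lemma}

Part (4) only involves localizations of rank three, so it holds for $3$-spherical Tits arrangements. Suppose that the nodes of $\Gamma(K)$ split into two nonempty sets $I,J$ with no edge between them. By (4) and \eqref{eq:cross} the same holds for all adjacent chambers, hence for all chambers, with the same subspaces $X_I$ and $X_J$. Then $V=X_I\oplus X_J$, every extreme ray of every chamber lies in $X_I\cup X_J$, and so
\begin{equation}\label{eq:split}
\overline T=(\overline T\cap X_I)+(\overline T\cap X_J).
\end{equation}
We call $(\Ac,T)$ \emph{irreducible} if one, and hence every, graph $\Gamma(K)$ is connected. In this case a connected set of nodes can be enlarged one node at a time, keeping it connected.

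\begin{defin}
Let $X\ne V$ be an irreducible flat of a simplicial arrangement $\Ac$. A hyperplane $Y\in\Ac^X$ is \emph{marked} if $\Ac_Y$ is irreducible.
\end{defin}

\begin{lemma}\label{lem:mark}
Let $X\ne V$ be an irreducible flat and let $Z\subsetneq X$ be a flat.
\begin{enumerate}
\item If $Z$ is irreducible, then every chamber of $\Ac_Z^X$ has a marked wall.
\item If $\Ac_Z^X$ is irreducible and contains a marked hyperplane, then $Z$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The chamber is a face of a chamber $K$ of $\Ac_Z$, say $X=X_I$. Both $I$ and $\Gamma(K)$ are connected. So $I\cup\{j\}$ is connected for some $j\notin I$, and $X_{I\cup\{j\}}$ is a marked wall.

(2) Let $Y$ be the marked hyperplane and suppose that $\Ac_Z=\Ac'\times\Ac''$ with factors of positive rank. Then $\Ac_Y$ lies in one factor, say in $\Ac'$. The rank of $\Ac'$ therefore exceeds that of $X$, and $\Ac_Z^X=(\Ac')^X\times\Ac''$ is reducible.
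\end{proof}

\subsection{Reflection groups and crystallographic arrangements}

Let $\alpha_1,\ldots,\alpha_\ell$ be a basis of $V^*$ and $K$ the corresponding open cone. For $i\ne j$ let $c_{ij}\ge0$ be such that $c_{ij}=c_{ji}=0$ or $c_{ij}c_{ji}\in\{1,2\}$. Define reflections $s_i$ of $V^*$, and dually of $V$, by
\begin{equation}\label{eq:refl}
s_i(\alpha_i)=-\alpha_i,\qquad s_i(\alpha_j)=\alpha_j+c_{ij}\alpha_i\quad(j\ne i).
\end{equation}
We call $W=\langle s_1,\ldots,s_\ell\rangle$ a \emph{linear reflection group}, and write $\Ac(W)$ for the set of $W$-translates of the walls of $K$. The group is \emph{simply laced} if no product $c_{ij}c_{ji}$ equals $2$. The matrix $(c_{ij})$ need not be symmetrizable.

\begin{theor}[Vinberg {\cite{Vin}}]\label{thm:Vin}
The group $W$ is a Coxeter group. If $T$ is the interior of $\bigcup_{w\in W}w\overline K$, then $(\Ac(W),T)$ is a Tits arrangement whose chambers are the cones $wK$.
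\end{theor}

Let $W$ be simply laced and let $i,j$ be two leaves with a common neighbor $k$. Scale $\alpha_j$ so that $c_{ki}=c_{kj}$; then also $c_{ik}=c_{jk}$. The reflection which exchanges $\alpha_i$ and $\alpha_j$ and fixes the other basis elements has the mirror $\ker(\alpha_i-\alpha_j)$. The set $\Fc(W)$ consists of the $W$-translates of all these mirrors.

For $0\le k\le\ell$ let $\Ac_\ell^k$ consist of the hyperplanes $x_i\pm x_j=0$ for $i<j$ and the \emph{coordinate hyperplanes} $x_i=0$ for $i\le k$. A simplicial arrangement is \emph{crystallographic} \cite{C11} if one can choose normals $\pm\alpha_H$ for its hyperplanes so that, for each chamber, all of them are integral combinations of the normals of its walls. We need one case of the classification of Cuntz and Heckenberger.

\begin{theor}[{\cite[Theorem 1.1]{CH}, \cite{C11}}]\label{thm:CH}
An irreducible crystallographic $8$-arrangement is linearly isomorphic to $\Ac(A_8)$, $\Ac(E_8)$, or one of the $\Ac_8^k$.
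\end{theor}

\section{The rank $3$ case}\label{sec:3}

Throughout this section $\Bc$ is an irreducible simplicial $3$-arrangement. We regard it as an arrangement of projective lines, and we count its vertices in the projective plane. When speaking of chambers or of the two sides of a line, we pass to the sphere. The number of lines through a vertex $v$ is its \emph{multiplicity} $m(v)$.

By Lemma \ref{lem:CM} every line has at least three vertices, and a chamber has at most one double vertex. In particular, \emph{two double vertices are never adjacent}. Let $t_r$ be the number of vertices of multiplicity $r$. Euler's formula gives the well known identities
\begin{equation}\label{eq:euler}
t_2=3+\sum_{r\ge4}(r-3)t_r,\qquad \sum_{K}\Bigl(\sum_{v\in\overline K}\frac1{m(v)}-1\Bigr)=4.
\end{equation}

Let $h$ be a line and $v\in h$ a vertex of multiplicity $\mu$. Choose one side of $h$. Let $u_0,\ldots,u_\mu$ be the neighbors of $v$ in this closed hemisphere in their natural order, so that $u_0,u_\mu\in h$. Consecutive $u_i$ are adjacent, because the chambers are triangles. We call
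$$\sum_{i=1}^{\mu-1}(m(u_i)-2)$$
the \emph{excess} of $v$ on this side. We view the open hemisphere as an affine plane in which $v$ is the upward vertical direction. The other vertices on $h$ are then the slopes of the non-vertical lines.

\begin{lemma}\label{lem:excess}
Suppose that $h$ has $k$ vertices.
\begin{enumerate}
\item The excess is at most $k-2$. If equality holds, then the topmost lines of any two consecutive slopes meet in one of $u_1,\ldots,u_{\mu-1}$.
\item We have $\mu\le 2k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $u_i$ is the highest vertex on the $i$-th vertical line. So the edges $u_iu_{i+1}$ form the upper envelope of the non-vertical lines, and their slopes $\sigma_0,\ldots,\sigma_{\mu-1}$ are monotone. The $m(u_i)-1$ non-vertical lines through $u_i$ are topmost among their parallels. Their slopes are distinct, lie between $\sigma_{i-1}$ and $\sigma_i$, and include these two values. Hence exactly $1+\sum_i(m(u_i)-2)$ of the $k-1$ slopes occur at the points $u_i$. If all of them occur, then any two consecutive ones occur at a common $u_i$. This proves (1).

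At most $k-2$ of $u_1,\ldots,u_{\mu-1}$ are not double, and no two consecutive ones are double. Thus $\mu-1\le2(k-2)+1$.
\end{proof}

\begin{lemma}\label{lem:spacing}
Let $h$ be a line without triple vertices. Suppose that $h$ has three vertices, or that it has four vertices of which two are double. Send $h$ to infinity. Then each vertex on $h$ which is not double is the direction of exactly three lines, and these lines are equally spaced.
\end{lemma}
\begin{proof}
Let $v\in h$ be a vertex of multiplicity $\mu\ge4$.

First assume that $h$ has three vertices. The excess is at most $1$. So $\mu=4$, and on both sides $u_1,u_2,u_3$ have the multiplicities $2,3,2$. Then $u_0$ and $u_4$ are not double, and the same argument applies to them. Choose affine functions $x,y,z$ with constant sum such that the nine affine lines are $x\in\{x_-,x_0,x_+\}$, $y\in\{y_-,y_0,y_+\}$ and $z\in\{z_-,z_0,z_+\}$, each in increasing order. We may assume $x_-=-x_+$, $y_-=-y_+$ and $z_-=-z_+$. Put $t=x+y+z$. The triple points $u_2$ on the two sides give
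$$x_0+y_+-z_+=t=x_0-y_++z_+,$$
and similarly for $y_0$ and $z_0$. Hence $x_+=y_+=z_+=:w$ and $x_0=y_0=z_0=t$, where $|t|<w$. If $t\ne0$, then the only affine triple points are the six permutations of $(t,w,-w)$. This gives $t_2=27-18=9$ and $t_4=3$, contrary to \eqref{eq:euler}. So $t=0$.

Now assume that $h$ has four vertices of which two are double. The double ones alternate with the others. So $u_0,u_\mu$ are double and $u_1,u_{\mu-1}$ are not. The excess is at most $2$. Hence $\mu=4$, and on both sides $u_1,u_2,u_3$ have the multiplicities $3,2,3$. Thus the affine lines are three vertical lines, three horizontal lines, and two further lines. By Lemma \ref{lem:excess}(1) the last two are the diagonals of the rectangle formed by the outer vertical and horizontal lines. There are two double vertices on $h$, and four where the middle lines meet the sides of the rectangle. So $t_4\ge3$ by \eqref{eq:euler}, and there is an affine vertex of multiplicity $4$. It lies on both diagonals. Hence both middle lines pass through the center of the rectangle.
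\end{proof}

\begin{lemma}\label{lem:six}
Suppose that some lines of $\Bc$ are marked, and that every vertex $v$ which lies on a marked line and is not double has the following property:
\begin{itemize}
\item[$(*)$] $m(v)\ge4$, at least three lines through $v$ are marked, and of any two cyclically consecutive lines through $v$ at least one is marked.
\end{itemize}
Then a marked line $h$ has at least four vertices. If one of them is double, it has at least six.
\end{lemma}
\begin{proof}
Some vertex on $h$ is not double, so there is a second marked line. That line has two adjacent vertices off $h$, and one of them has multiplicity at least $4$. Hence $h$ has $k\ge4$ vertices.

Suppose that $k\le5$ and that $v_0\in h$ is double. Let $v,v'$ be its neighbors on $h$. Both satisfy $(*)$.

We first show that the excess of $v$ is at least $3$ on each side. Suppose that it is at most $2$ on one side. Number the neighbors so that $u_0=v_0$, and let $g_i$ be the line through $v$ and $u_i$. The vertex $u_1$ and one of $u_2,u_3$ are not double. So these two are triple, and the other $u_i$ with $1\le i<\mu$ are double. No marked line contains a triple vertex. Thus $g_1$ is unmarked, $g_2$ is marked, $u_3$ is triple, and $g_3$ is unmarked. As double vertices are not adjacent, $\mu\le5$. Since three lines through $v$ are marked, $\mu=5$ and $g_4$ is marked.

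On the other side of $h$, starting again from $v_0$, the neighbors $\bar u_1,\ldots,\bar u_4$ of $v$ lie on $g_4,g_3,g_2,g_1$ in this order. The vertex $\bar u_1$ is not double, so $m(\bar u_1)\ge4$. Moreover, either $m(\bar u_3)\ge4$, or $\bar u_3$ is double and $\bar u_2,\bar u_4$ are not. The excess on this side is therefore at least $4$, contrary to Lemma \ref{lem:excess}.

The same argument applies to $v'$. So $k=5$, and equality holds in Lemma \ref{lem:excess}(1) for both $v$ and $v'$. Fix a side of $h$, and choose affine coordinates in which $v$ points up and $v'$ points to the left. The neighbor $u$ of $v_0$ on this side is adjacent to $v$ and to $v'$. It is the intersection of the leftmost vertical line and the topmost horizontal line.

The two remaining vertices on $h$ are positive slopes. They are consecutive as seen from $v$ and as seen from $v'$. For a positive slope the topmost line is also the leftmost one. By Lemma \ref{lem:excess}(1), these two extreme lines meet in a point $p$ which is adjacent to both $v$ and $v'$. So $p$ lies on a vertical and on a horizontal line, and no line crosses the rays from $p$ upwards or to the left. This forces $p=u$, whence $m(u)=5$. But then $u=u_1$ accounts for the whole excess of $v$, and $u_2,u_3$ are adjacent double vertices. This is a contradiction.
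\end{proof}

\begin{lemma}\label{lem:small}
If every line of $\Bc$ has at most four vertices, then $\Bc$ is linearly isomorphic to one of the $\Ac_3^k$.
\end{lemma}
\begin{proof}
The arrangement $\Ac_3^k$ consists of the six lines joining four points in general position and $k$ of the three lines joining two of the diagonal points. So it is determined by its intersection lattice up to linear isomorphism.

All multiplicities in $\Bc$ are at most $4$, since each vertex is missed by some line. Suppose that $m(v)=4$. Then every vertex lies on a line through $v$, so $\Bc$ is supersolvable. By \cite[Theorem 1.2]{CM} it has the intersection lattice of an arrangement $\Ac(2n,1)$ or $\Ac(4n+1,1)$ of Gr\"unbaum's two infinite series. Those of maximal multiplicity $4$ are $\Ac(8,1)\cong\Ac_3^2$ and $\Ac(9,1)\cong\Ac_3^3$.

Otherwise take a double vertex. Its four neighbors are triple points in general position, and the six lines joining them belong to $\Bc$. Any other line avoids these four points and meets the six lines in at most four points. So it contains two of the diagonal points.
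\end{proof}

\begin{examp}\label{ex:A3k}
We record some data of $\Ac_3^k$. Let $R$ consist of the forms $\pm x_i\pm x_j$ for $i<j$ and $\pm2x_i$ for $i\le k$. Up to sign changes of the coordinates, the bases of chambers which are contained in $R$ are
$$(x_a-x_b,\ x_b-x_c,\ 2x_c)\ \text{ for }c\le k,\qquad (x_a-x_b,\ x_b-x_c,\ x_b+x_c)\ \text{ for }c>k,$$
where $\{a,b,c\}=\{1,2,3\}$. A label $4$ occurs only in the first case with $b\le k$. The graph is then a path, and the label is on the edge at the leaf $2x_c$. Along all edges we have $c_{ij}=1$, except that $c_{ij}=2$ if $m_{ij}=4$ and $j$ is the leaf. Formula \eqref{eq:cross} takes each of these bases to another one.

The lines which contain a vertex of multiplicity $4$ have the cyclic sequences of multiplicities
\begin{equation}\label{eq:patterns}
(4,2,3,2),\ (4,3,3)\ \text{ for }k=2,\qquad (4,2,4,2),\ (4,3,2,3)\ \text{ for }k=3.
\end{equation}
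Each vertex of multiplicity $4$ lies on two coordinate lines, and these have four vertices.
\end{examp}

\section{The rank $4$ case}\label{sec:4}

In this section $\Ac$ is an irreducible simplicial $4$-arrangement and $L$ is a flat of rank $2$ with $m=|\Ac_L|\ge3$. The restriction $\Ac^L$ is irreducible of rank $2$. So it consists of at least three flats $P$ of rank $3$, in a cyclic order. By Lemma \ref{lem:mark}(1), at least one of any two consecutive ones is marked.

For $H\in\Ac_L$ the flat $L$ is a line of the irreducible $3$-arrangement $\Ac^H$. Its vertices are the flats $P\in\Ac^L$, with multiplicities $|\Ac_P^H|$. This multiplicity is at least $3$ if $P$ is marked. It is $2$ if $P$ is unmarked, because $\Ac_P$ then consists of $\Ac_L$ and one more hyperplane.

\begin{propo}\label{prop:five}
If $m\ge5$, then $\Ac^L$ has at least four elements, and at least three of them are marked.
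\end{propo}
\begin{proof}
Otherwise $\Ac^L$ has three elements, or it has four of which two are unmarked. For a marked $P$, Lemma \ref{lem:excess}(2) applied to the vertex $L$ of $\Ac_P$ gives $|\Ac_P^H|\ge4$. So Lemma \ref{lem:spacing} applies to the line $L$ of $\Ac^H$, for every $H\in\Ac_L$.

Fix a marked $P$. Choose coordinates $(\xi,\zeta)\in\RR^2\times\RR$ on $V/P$ such that $L$ is given by $\xi=0$. Each $H\in\Ac_L$ is given by $\xi\in\RR\xi_H$ for some $\xi_H\ne0$. The other hyperplanes of $\Ac_P$ have the equations $\zeta=c(\xi)$, where $c$ runs through a finite set $C\subseteq(\RR^2)^*$. By Lemma \ref{lem:spacing}, each of the $m$ functions $c\mapsto c(\xi_H)$ takes exactly three equally spaced values on $C$.

In $\Ac_P$ the $2m$ neighbors of the vertex $(0,1)$ are the points $(\xi,\max_{c\in C}c(\xi))$ with $\xi=\pm\xi_H$. Such a neighbor is double if and only if the maximum is attained only once. At least $m$ of the neighbors are not double. Hence the convex hull of $C$ is a polygon with at least $m\ge5$ edges.

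Choose five of its vertices $p_i$, $i\in\ZZ/5\ZZ$, in cyclic order, and choose five of the above functions. Each function is constant on two of the ten segments $p_ip_j$. So these segments fall into five parallel pairs, one for each function. The only segment disjoint from the diagonal $p_{i-1}p_{i+1}$ is $p_{i-2}p_{i+2}$, so these two form a pair. The corresponding function takes its middle value on the diagonal. By equal spacing, $p_{i-1}p_{i+1}$ bisects $p_ip_{i+2}$ and $p_ip_{i-2}$. In particular the midpoint of $p_0p_2$ lies on both $p_4p_1$ and $p_1p_3$. These segments meet only in $p_1$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
Let $m=4$. Suppose that all irreducible localizations of rank $3$ and all restrictions $\Ac^H$ are of the form $\Ac_3^k$. Then marked and unmarked elements alternate in $\Ac^L$.
\end{lemma}
\begin{proof}
By Example \ref{ex:A3k}, each marked $P$ satisfies $|\Ac_P^H|=4$ for at least two $H\in\Ac_L$. For such an $H$ the multiplicities along $L$ in $\Ac^H$ form one of the sequences \eqref{eq:patterns}. The length of the sequence and the positions of the entries $2$ do not depend on $H$.

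If the sequence is $(4,3,3)$, then the three marked flats require six entries $4$ in total, but each of the four hyperplanes $H$ supplies at most one. If it is $(4,3,2,3)$, then only the flat opposite to the unmarked one can ever have an entry $4$, although three flats are marked. So the sequence is $(4,2,3,2)$ or $(4,2,4,2)$.
\end{proof}

\section{Finite arrangements of rank $\ge6$}\label{sec:8}

\begin{propo}\label{prop:bound}
Let $\Ac$ be an irreducible simplicial $\ell$-arrangement with $\ell\ge6$. Then $|\Ac_L|\le4$ for every flat $L$ of rank $2$.
\end{propo}
\begin{proof}
Suppose that $|\Ac_L|\ge5$. Passing to an irreducible localization containing $\Ac_L$, we may assume $\ell=6$. Choose an irreducible flat $P\subseteq L$ of rank $3$. Then $\Ac^P$ is an irreducible simplicial $3$-arrangement. We claim:
\begin{itemize}
\item[] If a vertex $Z$ of $\Ac^P$ lies on a marked line and is not double, then $m(Z)\ge4$. If moreover $m(Z)\le5$, then all lines through $Z$ are marked.
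\end{itemize}

By Lemma \ref{lem:mark}(2) the flat $Z$ is irreducible of rank $5$. So $\Bc=\Ac_Z^L$ is an irreducible simplicial $3$-arrangement. We mark its lines with respect to $L$. A vertex $Y$ of $\Bc$ which lies on a marked line and is not double is an irreducible flat of rank $4$, again by Lemma \ref{lem:mark}(2). Proposition \ref{prop:five} and Lemma \ref{lem:mark}(1), applied to $\Ac_Y$, show that $Y$ has property $(*)$. Hence Lemma \ref{lem:six} applies to the marked line $P$ of $\Bc$.

The vertices of $\Bc$ on $P$ are exactly the lines of $\Ac^P$ through $Z$. So $m(Z)\ge4$. If $m(Z)\le5$, then none of these vertices is double in $\Bc$. They are then irreducible flats, that is, marked lines of $\Ac^P$. This proves the claim.

Now let $K$ be a chamber of $\Ac^P$. It has a marked side, and one endpoint $Z$ of this side is not double. If $m(Z)\ge6$, then
$$\sum_{v\in\overline K}\frac1{m(v)}\le\frac16+\frac13+\frac12=1.$$
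Otherwise both sides at $Z$ are marked. Then the claim applies to all three vertices, and the sum is at most $\frac14+\frac14+\frac12=1$. As $K$ was arbitrary, this contradicts \eqref{eq:euler}.
\end{proof}

In the next proof we transport an integral basis from chamber to chamber, as is done in \cite[Sections 5 and 6]{CM} for supersolvable arrangements. The initial chamber is a simplex of minimal volume, a device used for Sylvester--Gallai problems in \cite{EPS}.

\begin{propo}\label{prop:eight}
An irreducible simplicial $8$-arrangement $\Ac$ is linearly isomorphic to $\Ac(A_8)$, $\Ac(E_8)$, or one of the $\Ac_8^k$.
\end{propo}
\begin{proof}
By Theorem \ref{thm:CH} it suffices to show that $\Ac$ is crystallographic.

Proposition \ref{prop:bound} applies to the restrictions of $\Ac$ of ranks $7$ and $6$. So by Lemma \ref{lem:small}, every irreducible localization of rank $3$ of $\Ac$, or of a restriction $\Ac^H$, is of the form $\Ac_3^k$. Thus each edge of a Coxeter graph of $\Ac$ has label $3$ and $c_{ij}c_{ji}=1$, or label $4$ and $c_{ij}c_{ji}=2$.

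Consider an edge with label $4$. If two other nodes were joined to it, then the four nodes would give a localization of rank $4$ contradicting Lemma \ref{lem:four}. So exactly one other node is joined to it, and by Example \ref{ex:A3k} exactly one end of the edge is a leaf.

Call a basis for a chamber \emph{normal} if $c_{ij}=1$ along all edges, except that $c_{ij}=2$ if $m_{ij}=4$ and $j$ is the leaf.

\emph{Some chamber has a normal basis.} Choose a generic $\varphi\in V^*$ which is a positive combination of a basis of some chamber. Among all chambers for which $\varphi=\sum_ia_i\alpha_i$ with all $a_i>0$, take one for which $|\det(\alpha_1,\ldots,\alpha_8)|\prod_ia_i$ is maximal. This quantity does not depend on the scaling of the basis. Passing to the basis \eqref{eq:cross} replaces $a_i$ by $\sum_{j\ne i}c_{ij}a_j-a_i$ and preserves the other factors. Therefore
$$\sum_{j\ne i}c_{ij}\frac{a_j}{a_i}<2\qquad\text{for all }i,$$
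where equality is excluded because $\varphi$ is generic. Along an edge we have $c_{ij}a_j/a_i+c_{ji}a_i/a_j\ge2$. Summing over the nodes of a cycle would give a contradiction. So the Coxeter graph of this chamber is a tree, and its basis can be rescaled to a normal one.

\emph{If the basis for $K$ is normal, then so is the basis \eqref{eq:cross} for $K_i$.} Let $\{j,k\}$ be an edge of $\Gamma(K_i)$. First suppose that $i,j,k$ lie in a connected set $I$ of three nodes. The localization at $X_I$ is the same for $K$ and $K_i$, and it is isomorphic to some $\Ac_3^r$. The normality conditions on $I$ determine $(\alpha_s)_{s\in I}$ up to a common factor. So we may identify this triple with one of the bases in Example \ref{ex:A3k}. Formula \eqref{eq:cross} takes it to another such basis, and the condition for $\{j,k\}$ follows.

In the remaining case $i\notin\{j,k\}$ is joined to neither $j$ nor $k$. Then $\alpha_j$, $\alpha_k$, $c_{jk}$ and $c_{kj}$ are unchanged. By Lemma \ref{lem:CM}(4), so are the neighbors of $j$ and $k$. Again the condition holds.

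It follows that every chamber has a basis which is a $\ZZ$-basis of one fixed lattice in $V^*$. Choosing primitive vectors of this lattice as normals, we see that $\Ac$ is crystallographic.
\end{proof}

\section{The general case}

In this section $(\Ac,T)$ is an irreducible $8$-spherical Tits arrangement of rank $\ell\ge8$. Every irreducible localization of rank at most $8$ is contained in one of rank $8$, and these are given by Proposition \ref{prop:eight}.

We first show that being a coordinate hyperplane is a global property. Let $\Ac_X$ be an irreducible localization whose rank is between $4$ and $8$. We say that $H\in\Ac_X$ is \emph{special in $\Ac_X$} if it belongs to no localization of $\Ac_X$ of type $A_3$.

In an irreducible simply laced Weyl arrangement no hyperplane is special. An irreducible localization of $\Ac_8^k$ is defined either by equations $x_{i_1}=\pm x_{i_2}=\dots=\pm x_{i_r}$, or by the vanishing of some coordinates. If its rank is at least $4$, then its special hyperplanes are precisely the coordinate hyperplanes of $\Ac_8^k$ which it contains. Hence, for irreducible localizations $\Ac_Y\subseteq\Ac_X$ of ranks between $4$ and $8$ and for $H\in\Ac_Y$,
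\begin{equation}\label{eq:special}
H\text{ is special in }\Ac_Y\iff H\text{ is special in }\Ac_X.
\end{equation}

\begin{lemma}\label{lem:special}
Whether $H\in\Ac$ is special in $\Ac_X$ does not depend on $X$.
\end{lemma}
\begin{proof}
Each such $X$ is of the form $X_I$ for a chamber $K$ with wall $H$, where $I$ is a connected set containing the node of $H$. For a fixed $K$, every such $I$ contains a connected set of four nodes including $H$. The union of two of these sets is connected and has at most seven nodes. So by \eqref{eq:special} the answer depends only on the facet $\overline K\cap H$.

Since $H\cap T$ is convex, it remains to compare two facets in $H$ with a common face of codimension $2$. Let this face be cut out of $\overline K\cap H$ by the wall $j$, and choose $I$ with four nodes. If $I\cup\{j\}$ is connected, then $X_{I\cup\{j\}}$ is spanned by a common face of both facets and serves for both. Otherwise the second facet is $\overline{K_j}\cap H$, and $X_I$ is the same flat for $K$ and $K_j$.
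\end{proof}

Let $\Ac_0\subseteq\Ac$ be the set of hyperplanes which are not special.

\begin{lemma}\label{lem:A0}
The pair $(\Ac_0,T)$ is an irreducible $8$-spherical Tits arrangement. Each of its chambers contains finitely many chambers of $\Ac$. Its localizations of rank at most $3$ are linearly isomorphic to simply laced Weyl arrangements.
\end{lemma}
\begin{proof}
Let $K$ be a chamber of $\Ac$, and let $S$ be the set of nodes whose walls are special. After a signed permutation of the coordinates, a chamber of $\Ac_8^k$ with a coordinate wall is given by $x_1>\dots>x_8>0$. Its graph is a path, and its only coordinate wall is an end of this path. Apply this to all connected sets of eight nodes which contain a given $s\in S$. We find that $s$ is a leaf of $\Gamma(K)$, that its neighbor $s'$ has exactly one other neighbor $s''$, and that distinct elements of $S$ have distance at least $8$.

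In such local coordinates we may scale the basis so that
\begin{equation}\label{eq:fork}
\alpha_s=2x_8,\qquad\alpha_{s'}=x_7-x_8,\qquad\alpha_{s''}=x_6-x_7.
\end{equation}
Crossing the wall $s$ changes the sign of $\alpha_s$, replaces $\alpha_{s'}$ by $\beta_s=x_7+x_8$, and fixes the other basis elements. The hyperplane $\ker\beta_s$ is not special. These crossings are independent for different $s\in S$. So the hyperplanes $\ker\alpha_s$, $s\in S$, cut the simplicial cone
$$\hat K=\{\alpha_j>0\text{ for }j\notin S,\ \beta_s>0\text{ for }s\in S\}$$
into $2^{|S|}$ chambers of $\Ac$. The walls of $\hat K$ lie in $\Ac_0$. Hence $\hat K$ is the chamber of $\Ac_0$ containing $K$.

Each face of $\hat K$ contains a face of the same dimension of one of these $2^{|S|}$ chambers. Thus $\Ac_0$ is $8$-spherical, and its localizations of rank at most $8$ arise from those of $\Ac$ by deleting the special hyperplanes. This deletion turns an irreducible localization of rank $8$ into a Weyl arrangement of type $A_8$, $D_8$ or $E_8$. Treating each irreducible factor separately, we obtain the last assertion.

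Finally, the graph of $\hat K$ arises from $\Gamma(K)$ by replacing each pair $s,s'$ with two leaves $\alpha_{s'},\beta_s$ attached to $s''$. So it is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a chamber $K$ of $\Ac_0$ with basis $B$ and coefficients $c_{ij}$. By Lemma \ref{lem:A0} we have $c_{ij}c_{ji}=1$ along the edges. So \eqref{eq:refl} defines a simply laced linear reflection group $W$, and $s_iB$ is the basis \eqref{eq:cross} for $K_i$.

On the span of $\alpha_i,\alpha_j,\alpha_k$ the map $s_i$ acts as a simple reflection of the Weyl arrangement which is the localization at $X_{\{i,j,k\}}$. It therefore preserves this localization. Hence the basis $s_iB$ for $K_i$ has the same coefficients $c_{jk}$ as $B$. By induction, for every $w\in W$ the cone $wK$ is a chamber whose basis $wB$ has these coefficients, and its adjacent chambers are the cones $ws_iK$. So all chambers have the form $wK$, and $\Ac_0=\Ac(W)$.

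Every special hyperplane is a wall $\ker\alpha_s$ of some chamber of $\Ac$. By \eqref{eq:fork} it equals $\ker(\beta_s-\alpha_{s'})$, which is the mirror belonging to a fork of the corresponding chamber of $\Ac_0$. Thus $\Ac\setminus\Ac(W)\subseteq\Fc(W)$.

Conversely, let $(\Ac(W),T)$ be irreducible and $8$-spherical of rank $\ell\ge8$, with $W$ simply laced. No node has four neighbors, since these five nodes would generate an infinite group. As the graph is connected and has more than four nodes, its forks are pairwise disjoint. The reflections $\tau$ belonging to the forks commute, preserve $K$, and normalize $W$.

For each fork $\{i,j\}$ replace $\alpha_j$ by $\alpha_j-\alpha_i$ and $s_j$ by $\tau$. We have
$$\tau(\alpha_i)=\alpha_i+(\alpha_j-\alpha_i),\qquad s_i(\alpha_j-\alpha_i)=(\alpha_j-\alpha_i)+2\alpha_i.$$
The other generators fix $\alpha_j-\alpha_i$, and $\tau$ fixes the other basis elements. So we obtain a linear reflection group $W'$, and it contains $s_j=\tau s_i\tau$. By Theorem \ref{thm:Vin}, $\Ac(W')=\Ac(W)\cup\Fc(W)$ is a Tits arrangement on $T$, and a chamber of $\Ac(W)$ meets only the mirrors of its own forks.

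Any subset of these mirrors cuts the chamber into simplicial cones. A face of codimension $r$ of one of the pieces has its relative interior in that of a face of codimension at most $r$ of the chamber. So every intermediate set $\Ac$ is an $8$-spherical Tits arrangement. It is irreducible, because a splitting $V=X_I\oplus X_J$ for $\Ac$ would also split $\Ac(W)$.
\end{proof}

\begin{remar}\label{rem:sharp}
Theorem \ref{thm:main} fails for $7$-spherical arrangements. The restriction of the affine arrangement of type $\tilde E_8$ to one of its hyperplanes is irreducible and $7$-spherical of rank $8$. It has the localization $\Ac(E_8)^H$ of rank $7$ with $91$ hyperplanes. But a finite localization of rank $7$ of an arrangement $\Ac(W')$ as above has at most $63$ hyperplanes.
\end{remar}

\section{The hyperbolic and the Euclidean case}

We use the classification of hyperbolic Coxeter simplices \cite{Lan,Kos,Che}, see \cite[Section 6.9]{Hum}. For $n\ge2$, Coxeter simplices of finite volume exist in $\HH^n$ exactly for $n\le9$, and compact ones exactly for $n\le4$. For $n=9$ there are three. Two of them, $E_{10}$ and $DE_{10}$, are simply laced. The graph of $E_{10}$ has no fork. The graph of $DE_{10}$ has one, and its mirror cuts the simplex into two copies of the third simplex $BE_{10}$.

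\begin{proof}[Proof of Theorem \ref{thm:hyp}]
For $n\le9$ the Coxeter simplices provide examples. Let $n\ge9$ and let $\Ac$ be as in the statement. We regard it as a Tits arrangement of rank $n+1$ on the open Lorentzian cone $T$. All faces of dimension at least $2$ of the chambers meet $T$, so $\Ac$ is $8$-spherical. The extreme rays of $\overline T$ do not lie in a union of two proper subspaces. So \eqref{eq:split} is impossible, and $\Ac$ is irreducible.

Let $W$ be the group given by Theorem \ref{thm:main}. Its generators preserve $T$, so they preserve the Lorentzian form up to a positive factor. Since they are involutions, they are hyperbolic reflections. A chamber of $W$ is a simplicial cone inside $T$, and hence defines a simplex of finite volume. Its dihedral angles are $\pi/2$ and $\pi/3$. Therefore $n=9$, and $W$ is of type $E_{10}$ or $DE_{10}$. In the first case $\Fc(W)$ is empty, and in the second $\Ac(W)\cup\Fc(W)=\Ac(BE_{10})$.
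\end{proof}

\begin{remar}
If all simplices are compact, then $\Ac$ is $n$-spherical, and the chambers of $W$ are compact by Lemma \ref{lem:A0}. So the same proof shows that this is impossible for $n\ge8$. Our argument does not decide whether Lann\'er's bound $n\le4$ holds without reflections; the dimensions $5$, $6$ and $7$ remain.
\end{remar}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
We regard the arrangement as a Tits arrangement of rank $n+1$ on a half-space $T=\{\delta>0\}$. All extreme rays of chambers lie in $T$, so it is $8$-spherical. If it were reducible, then $\delta$ would be nonzero on both $X_I$ and $X_J$, and the right-hand side of \eqref{eq:split} would not be a half-space. So Theorem \ref{thm:main} applies.

The generators of $W$ are involutions preserving $T$, so they fix $\delta$. The chambers of $W$ define bounded simplices by Lemma \ref{lem:A0}. So we may scale the basis such that $\delta=\sum_i\alpha_i$. Then $s_i\delta=\delta$ means that $\sum_{j\ne i}c_{ij}=2$.

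Suppose that the Coxeter graph contains a cycle. Sum these equations over its nodes and use $c_{ij}+c_{ji}\ge2$ along edges. It follows that the graph is this cycle and that all its coefficients are $1$. This is type $\tilde A_n$.

Otherwise the graph is a tree, and after rescaling we have $c_{ij}=1$ along all edges. Its Cartan matrix has a positive null vector, so it is an affine Dynkin diagram. As $n\ge8$, the type is $\tilde D_n$ or $\tilde E_8$.

Only $\tilde D_n$ has forks. In standard coordinates their mirrors are $x_n=0$ and $x_1=\frac12$, and the translates of these are the hyperplanes $x_i=a$ with $a\in\frac12\ZZ$. Both implications now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
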